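\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Theorem}
\newtheorem{infcor}{Corollary}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}

\newcommand{\F}{\mathcal F}
\newcommand{\FI}{\mathcal F^{\mathrm I}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathrm E}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\sm}{\setminus}
\newcommand{\hp}{\widehat p}

\title{Constant-Factor Approximation Algorithms for Stochastic and\\
Distributionally Robust Facility Location with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Facility location is the standard example of 2-stage optimization under uncertainty. Some
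facilities are opened before the demand is known, and more can be opened afterwards at an
inflated price. Constant-factor approximations are known for stochastic, robust, and
distributionally robust versions of the problem, but they need facilities that are
uncapacitated or can be replicated. With \emph{hard capacities} the recourse cost is not
subadditive and the natural LP has an unbounded integrality gap, so the existing frameworks
do not apply.

We give the first constant-factor approximation algorithms for 2-stage metric facility
location with hard capacities. No capacity is violated. Our main result is a rounding
theorem. When prices are inflated uniformly, any fractional first-stage solution can be
turned into one set of facilities that is within a constant factor of it in first-stage
cost and in \emph{every} scenario at once. The algorithm sees neither the scenarios nor
their distribution. It follows that, for an arbitrary collection of distributions, the
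distributionally robust problem reduces to finding an approximately worst distribution for
a fixed set of facilities.

We obtain $O(1)$-approximations for the stochastic problem with a black-box distribution,
for the robust problem with a list of scenarios, and for several Wasserstein balls,
including the $\ell_1$-Wasserstein model with assignment recourse that is studied in
Operations Research. Some restriction on the inflation is necessary: if it may depend on
both the facility and the scenario, the problem is as hard to approximate as set cover.
\end{abstract}

\section{Introduction}

In a 2-stage problem we commit to some actions, then learn which \emph{scenario} has
occurred, and then complete the solution by recourse actions. In facility location, the
first-stage action is to open a set $F$ of facilities, at cost $f(F)$. A scenario $A$
specifies the demand. Its recourse cost $Q(F,A)$ is the least cost of opening further
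facilities and assigning the demand to open facilities. Given a collection $\D$ of
distributions over scenarios, the \emph{distributionally robust} (DR) problem is
\begin{equation}
\min_F\quad h(F):=f(F)+\sup_{q\in\D}\E_{A\sim q}[Q(F,A)]. \tag{DRO}\label{dro}
\end{equation}
This is 2-stage stochastic optimization when $\D$ has one member, and 2-stage robust
optimization when $\D$ contains all distributions.

Linhares and Swamy~\cite{LS} gave a general framework for approximating~\eqref{dro}, and
uncapacitated facility location is its leading application. The framework needs an LP for
the recourse problem that can be solved efficiently and has a small integrality gap. It also
needs a \emph{local} approximation algorithm, which rounds a fractional first-stage solution
while losing a bounded factor in each scenario separately.

Capacities are often the reason that uncertain demand is a concern in the first place, and
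they are part of the DR facility-location models used in Operations Research (see,
e.g.,~\cite{SD}). They also destroy both ingredients. The natural LP has an unbounded gap
even without uncertainty. The stronger relaxation of An, Singh, and Svensson~\cite{ASS} is
used only through a round-or-cut procedure, and its rounding depends on the demand, which we
do not know in the first stage. Combinatorial methods such as~\cite{GPRS,GNRa,GNRb} assume
that the union of solutions for two demand sets is a solution for their union, and this is
false with capacities. To our knowledge, no constant-factor approximation was known for hard
capacities, even for the stochastic problem with an explicit list of scenarios.

\subsection{Our contributions}

We construct a local approximation algorithm for capacitated facility location, and show
that the framework of~\cite{LS} can be run without a solvable LP.

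\paragraph{Formal model description.}
Facilities and clients lie in a metric space. Facility $i$ has capacity $u_i$ and can be
opened \emph{at most once}: in stage I at cost $f_i$, or in scenario $A$ at cost
$\sigma_Af_i$. The inflation factor $\sigma_A$ may depend on the scenario. It may be
$\infty$, in which case the only recourse is to assign the demand. Demands are splittable.
We call this \emph{uniform inflation}. Our proofs handle the more general setting of $L$
\emph{price classes}, each with its own inflation factor, and also allow facilities that are
available only in stage II at arbitrary prices. Section~\ref{prelim} has the details.

\paragraph{Our results.}
The main result is the following rounding theorem.

\begin{inftheorem}[See Theorem~\ref{local}]\label{intro1}
Assume uniform inflation. Given a vector $y$ of fractional first-stage openings, we can
compute in polynomial time a set $F$ with the following property. For every random set $S$
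of facilities with $\Pr[i\in S]=y_i$ for all $i$,
\[
f(F)\le O(1)\cdot\E[f(S)]
\qquad\text{and}\qquad
Q(F,A)\le O(1)\cdot\E[Q(S,A)]\quad\text{for all scenarios $A$.}
\]
\end{inftheorem}

The comparison is with the convex envelope of $Q(\cdot,A)$, which is the strongest convex
relaxation possible. The algorithm also returns linear inequalities that certify its
guarantee, and these give a reduction that works for every $\D$.

\begin{inftheorem}[See Theorem~\ref{reduction}]\label{intro2}
Suppose that, given $F$, we can find a distribution in $\D$ whose expected recourse cost is
within a factor $\beta$ of the largest. Then \eqref{dro} with hard capacities has a
polynomial-time $O(\beta)$-approximation under uniform inflation, and an
$O(\beta L)$-approximation with $L$ price classes.
\end{inftheorem}

\begin{infcor}[See Theorem~\ref{apps}]
Under uniform inflation, each model in Table~\ref{results} has an $O(1)$-approximation.
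\end{infcor}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}\hline
\textbf{Collection $\D$} & \textbf{Input} & \textbf{Recourse}\\ \hline
One distribution (stochastic) & black box & open and assign\\
All distributions (robust) & list of scenarios & open and assign\\
Any tractable polytope & list of scenarios & open and assign\\
Wasserstein ball, $\frac12L_1$ or $\ell^{\mathsf{asym}}_\infty$, all client sets & black box & open and assign\\
Wasserstein ball, $\ell_1$ distance on demand vectors & explicit center & assign\\ \hline
\end{tabular}
\caption{Models in which we obtain a constant factor with hard capacities. The black-box
results use $O(\lambda m)$ samples, where $m$ is the number of facilities and $\lambda$
bounds the inflation.}
\label{results}
\end{table}

These results have three limitations. First, the constants are large, and we have not tried
to optimize them. Second, for arbitrary fixed second-stage prices
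$f_i\le f^{\mathrm{II}}_i\le\lambda f_i$, as in~\cite{LS}, rounding the ratios to powers of
two gives $L=O(\log\lambda)$, so we obtain $O(\log\lambda)$ and not a constant. If the
ratios may also vary with the scenario, then a constant is impossible unless P$=$NP
(Theorem~\ref{hard}). Third, we do not solve the worst-distribution problem in the
$k$-bounded setting of~\cite{LS}, or for the $\ell_1$ ball when facilities can be opened in
stage II.

\paragraph{Technical takeaways.}
It is natural to open the facilities with large $y_i$ and to replace the others by a few
representatives. Three difficulties arise.

\begin{itemize}[leftmargin=*,itemsep=0.5ex]
\item \textbf{The representatives must be chosen without knowing the demand.}
We give each facility a radius, which measures how far one must go to collect constant
weight from facilities that are \emph{at least as large}. We then find a representative for
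it within a constant times this radius (Section~\ref{reps}). Every client turns out to send
a constant fraction of its demand to facilities whose radius it can afford.

\item \textbf{A scenario can use up a representative.}
This difficulty is specific to hard capacities in two stages. Suppose a cheap facility $k$
represents several expensive fractional ones. In some scenario the fractional solution may
open $k$ in stage II, at little cost, and fill it. We cannot open $k$ a second time, so the
capacity that it stood for is lost. Our main new idea is to \emph{insure} against this
(Section~\ref{first}). Each fractional facility spends a budget on a sequence of
representatives. If a scenario uses up all of them, then it has paid enough for us to buy
the fractional facility again in stage II.

\item \textbf{There is no LP to round.}
For each candidate recourse solution we build one polyhedron that contains all integer
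solutions. If the candidate lies in it, we can round (Sections~\ref{cuts}
and~\ref{second}). Otherwise we get a cut. The cuts combine into an affine lower bound on
$Q(\cdot,A)$, which takes the place of a subgradient.
\end{itemize}

\subsection{Related work}

Deterministic facility location with nonuniform hard capacities was first approximated
within a constant by local search~\cite{PTW}, and Bansal, Garg, and Gupta~\cite{BGG}
obtained the factor $5+\varepsilon$. An, Singh, and Svensson~\cite{ASS} gave the first
LP-based constant, which Kao~\cite{Kao} improved. This is the closest earlier work in
technique. Section~\ref{cuts} is a simplified variant of the relaxation in~\cite{ASS}. The
idea of fixing a partial assignment by a maximum flow and constraining the remaining demand
is theirs, and it extends the knapsack-cover inequalities of~\cite{CFLP}.
Lemma~\ref{replemma} combines known tools: the primal-dual method of~\cite{JV} in the form
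used for facilities with priorities~\cite{Mahdian}, the splitting of a capacitated covering
problem into a priority part and a multicover part~\cite{CGK}, and the grouping argument
of~\cite{ST}.

For uncapacitated facilities, constant factors are known in the stochastic
model~\cite{RS,GPRS,SS,BS}, the robust model with listed scenarios~\cite{DGRS}, and the DR
model~\cite{LS}. The notion of a local approximation algorithm and the rounding by
thresholds go back to Shmoys and Swamy~\cite{SS}. With soft capacities a facility may be
opened many times, so the second difficulty above does not occur; see~\cite{SS} for the
stochastic problem and~\cite{EGS} for the $k$-bounded robust problem. Gupta, Nagarajan, and
Ravi~\cite{GNRb} reduce robust problems to max-min problems for subadditive covering
problems that have good online algorithms.

Saif and Delage~\cite{SD} study capacitated facility location over $\ell_1$-Wasserstein
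balls, and~\cite{VBM} is a recent computational approach to Wasserstein DR mixed-integer
problems. We know of no polynomial-time approximation guarantee for the capacitated problem
in this literature. Long, Qi, and Zhang~\cite{LQZ} exploit supermodular recourse costs in DR
optimization, as we do in Section~\ref{appsec}.

\section{Problem definitions}\label{prelim}

Let $d$ be a metric on $\F\cup\C$, where $\F$ is the set of facilities and $\C$ the set of
clients. Distinct points may be at distance zero. Facility $i$ has capacity $u_i\ge1$. The
facilities are partitioned as $\F=\F_0\cup\F_1\cup\dots\cup\F_L$. Those in
$\FI:=\F_1\cup\dots\cup\F_L$ can be opened in stage I, at cost $f_i\ge0$. Let $m=|\FI|$.

A scenario $A$ gives a demand $b_j\ge0$ for each client and a price $f^A_i\ge0$ for each
facility. For $l\ge1$ there is a number $\sigma_{A,l}$ such that $f^A_i=\sigma_{A,l}f_i$ for
all $i\in\F_l$. We write $\sigma_{A,l}=\infty$ if class $l$ is unavailable in stage II. The
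prices on $\F_0$ are arbitrary. Uniform inflation is the case $L=1$. All finite data are
integers, and every scenario has polynomial encoding length.

Given $F\subseteq\FI$, a \emph{recourse} for $A$ is a set $F'\subseteq\F$ and an assignment
$x\ge0$ such that $\sum_ix_{ij}=b_j$ for all $j$, $\sum_jx_{ij}\le u_i$ for all $i$, and
only facilities in $F\cup F'$ are used. Its cost is $f^A(F')+d\cdot x$, where
$d\cdot x=\sum_{i,j}d(i,j)x_{ij}$. We call $(\mathbf 1_F,\mathbf 1_{F'},x)$ an \emph{integer
solution} for $A$. The least cost of a recourse is $Q(F,A)$. We assume that
$Q(\emptyset,A)<\infty$, which can be arranged by adding a remote free facility of large
capacity to $\F_0$.

Computing $Q(F,A)$ is a deterministic capacitated facility location problem, so
by~\cite{BGG} we can find a recourse of cost at most $6Q(F,A)$ in polynomial time. It
therefore suffices to find a good first-stage set.

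\begin{definition}
A \emph{$\beta$-adversary} for $\D$ is a polynomial-time algorithm that, given $F$, returns
an explicitly listed distribution $q\in\D$ with
$\E_{A\sim q}[Q(F,A)]\ge\frac1\beta\sup_{q'\in\D}\E_{A\sim q'}[Q(F,A)]$.
\end{definition}

We use the ellipsoid method in the following standard form~\cite{GLS}. Suppose an oracle
answers each rational query point either by accepting it or by returning a violated linear
inequality of encoding length at most $s$. Then, in oracle time polynomial in $s$ and the
dimension, we can find either an accepted point or an infeasible system made of returned
inequalities.

\section{A local approximation algorithm for hard capacities}

Throughout this section we set
\[
M=L+2,\qquad \gamma=\frac1{8M},\qquad \theta=\frac1{600M},\qquad \rho_0=1216M,\qquad
\rho=3\rho_0 .
\]

\begin{theorem}\label{local}
Given $y\in[0,1]^{\FI}$, we can compute in polynomial time a set $F=F(y)$ with
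$f(F)\le\rho\,f\cdot y$. Given in addition any scenario $A$, we can compute in polynomial
time an affine function $\phi_A$ and a recourse for $(F,A)$ such that
\begin{enumerate}[(a),nosep]
\item $\phi_A(\mathbf 1_S)\le Q(S,A)$ for all $S\subseteq\FI$; and
\item the recourse costs at most $\rho\,\phi_A(y)$.
\end{enumerate}
The encoding length of $\phi_A$ is bounded by a polynomial that does not depend on $y$.
\end{theorem}

Theorem~\ref{intro1} follows, because a random set $S$ with marginals $y$ satisfies
$\phi_A(y)=\E[\phi_A(\mathbf 1_S)]\le\E[Q(S,A)]$. We prove Theorem~\ref{local} at the end of
Section~\ref{second}.

\subsection{Choosing representatives without knowing the demand}\label{reps}

Let $S$ be a set of facilities with weights $w_i\ge0$. The \emph{radius} $R_S(i)$ of
$i\in S$ is the least $R$ such that the set
\[
\{k\in S:\ u_k\ge u_i,\ d(i,k)\le R\}
\]
has weight at least $\gamma$. It is $\infty$ if there is no such $R$. Deleting other
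facilities from $S$ can only increase the radius.

\begin{lemma}\label{replemma}
Suppose that $w_i\le\vartheta$ for all $i\in S$, and let $c\ge0$ be a cost vector. In
polynomial time we can find $O\subseteq S$, and a representative $\pi(i)\in O$ for each
$i\in S$ of finite radius, such that
\begin{enumerate}[(a),nosep]
\item $c(O)\le\bigl(\frac1\gamma+\frac1\vartheta\bigr)\sum_{i\in S}c_iw_i$;
\item $d(i,\pi(i))\le6R_S(i)$; and
\item $\sum_{i:\pi(i)=k}u_iw_i\le12\vartheta u_k$ for all $k\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R(i)$ for $R_S(i)$. For $i$ of finite radius, let $N(i)$ be the set above with
$R=R(i)$.

We first find a larger facility near each such $i$. Start with $\alpha=0$, and call $k$
\emph{tight} if $\sum_{i:k\in N(i)}\alpha_i=c_k$. Process the facilities $i$ of finite
radius in nondecreasing order of radius. Raise $\alpha_i$ until $N(i)$ contains a tight
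facility, and let $t(i)$ be one such facility. If $N(i)$ already contains one, $\alpha_i$
stays zero. Say that $i$ \emph{contributes} to $k$ if $\alpha_i>0$ and $k\in N(i)$. Every
contributor to $t(i)$ was processed no later than $i$, so its radius is at most $R(i)$.

Scan the facilities $t(i)$ in nonincreasing order of capacity. Add each one to $O_0$ unless
it shares a contributor with a member of $O_0$. The members of $O_0$ are tight and have
disjoint sets of contributors, so
\[
c(O_0)\le\sum_i\alpha_i\le\frac1\gamma\sum_i\alpha_i\,w(N(i))
\le\frac1\gamma\sum_{k\in S}c_kw_k .
\]
If $t(i)\in O_0$, let $\pi_0(i)=t(i)$. Otherwise let $\pi_0(i)$ be a member of $O_0$ that
was scanned earlier and shares a contributor with $t(i)$. In both cases
$u_{\pi_0(i)}\ge u_i$ and $d(i,\pi_0(i))\le3R(i)$.

Next we relieve the overloaded members of $O_0$. Fix $k\in O_0$ and a power of two $U$. Sort
the set $\{i:\pi_0(i)=k,\ U\le u_i<2U\}$ by nondecreasing radius. Cut it into consecutive
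groups, closing a group as soon as its weight reaches $\vartheta$. Every group has weight
less than $2\vartheta$, and every group but the last has weight at least $\vartheta$. Map
the first group to $k$. Map each later group to the cheapest facility of the preceding
group, and add that facility to $O$. Also add $O_0$ to $O$.

The cheapest facility of a group $G$ of weight at least $\vartheta$ costs at most
$\frac1\vartheta\sum_{i\in G}c_iw_i$. The groups are disjoint, so (a) holds. If $i$ is
mapped to a facility $i'$ of the preceding group, then
$d(i,i')\le d(i,k)+d(k,i')\le3R(i)+3R(i')\le6R(i)$. This gives (b).

For (c), each group satisfies $\sum_iu_iw_i\le4\vartheta U$. A facility $k\in O_0$ receives
at most one first group for each $U\le u_k$, for a total of at most $8\vartheta u_k$. Every
facility $k$ belongs to at most one group, so it receives at most one later group. That
group has $U\le u_k$ and adds at most $4\vartheta u_k$.
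\end{proof}

\subsection{The first stage: insuring the representatives}\label{first}

In the next lemma, $I$ is the set of facilities that a scenario uses up. The set $B$
consists of the facilities that lose all their representatives as a result. The lemma says
that $B$ is cheap compared with the representatives that were used up.

\begin{lemma}\label{insure}
Let $S\subseteq\FI$ have weights $y_i\le\theta$. In polynomial time we can find
$O\subseteq S$ with
$f(O)\le\bigl(\frac1\gamma+\frac2\theta\bigr)\sum_{i\in S}f_iy_i$ such that the following
holds. Let $S'=\{i\in S\sm O:R_{S\sm O}(i)<\infty\}$. Given any $I\subseteq\F$, we can find
$B\subseteq S'$ and a map $\pi:S'\sm B\to O\sm I$ such that
\begin{enumerate}[(a),nosep]
\item $\sum_{i\in B}f_iy_i\le\theta f(I\cap O)$, and $B=\emptyset$ if $I\cap O=\emptyset$;
\item $d(i,\pi(i))\le6R_{S\sm O}(i)$; and
\item $\sum_{i:\pi(i)=k}u_iy_i\le12\theta u_k$ for all $k\in O\sm I$.
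\end{enumerate}
\end{lemma}

\begin{proof}
Give each $i\in S$ a budget of $f_iy_i/\theta$. Start with $O=\emptyset$ and repeat the
following round.

\begin{enumerate}[A1.,itemsep=0.3ex]
\item Apply Lemma~\ref{replemma} to $S\sm O$, with weights $y$, costs $f$, and
$\vartheta=\theta$. Let $(O',\pi')$ be the result.

\item Suppose that for some $k\in O'$, the remaining budgets of the facilities in
$\pi'^{-1}(k)$ sum to at least $f_k$. Choose one such $k$, add it to $O$, and set
$G_k=\pi'^{-1}(k)$. The members of $G_k$ pay a total of $f_k$ to $k$ out of their budgets.
Discard the rest of $O'$ and go to A1.

\item Otherwise add all of $O'$ to $O$. For each $k\in O'$ set $G_k=\pi'^{-1}(k)$, and let
the members of $G_k$ pay all their remaining budgets to $k$. Stop.
\end{enumerate}

Step A2 enlarges $O$, so there are at most $|S|+1$ rounds. The budgets pay for the
facilities added in A2. Step A3 is executed once, and Lemma~\ref{replemma}(a) bounds its
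cost. This proves the bound on $f(O)$. Each $k\in O$ has exactly one set $G_k$ and receives
at most $f_k$ in payments.

From now on $O$ denotes the final set. Consider $i\in S'$. In every round, the set used in
A1 contains $S\sm O$. So in every round the radius of $i$ is at most $R_{S\sm O}(i)<\infty$.
In particular $i$ has a representative in the last round. Hence $i$ lies in at least one
$G_k$, and it has paid its whole budget to facilities $k$ with $i\in G_k$. Moreover,
$d(i,k)\le6R_{S\sm O}(i)$ for every such $k$.

If $i\in G_k$ for some $k\notin I$, set $\pi(i)=k$. Otherwise put $i$ in $B$. Part (b) is
immediate. Part (c) follows from $\pi^{-1}(k)\subseteq G_k$ and Lemma~\ref{replemma}(c). The
members of $B$ paid their whole budgets to $I\cap O$, which received at most $f(I\cap O)$.
This gives (a).
\end{proof}

\paragraph{The set $F(y)$.}
Let $F^{\mathrm{big}}=\{i\in\FI:y_i>\theta\}$. For $l=1,\dots,L$, apply Lemma~\ref{insure}
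to $S_l:=\F_l\sm F^{\mathrm{big}}$ to obtain $O_l$. We open
\[
F=F^{\mathrm{big}}\cup O_1\cup\dots\cup O_L .
\]
Its cost is at most $(\frac1\gamma+\frac2\theta)f\cdot y=1208M\,f\cdot y\le\rho_0\,f\cdot y$.

\subsection{Valid inequalities for one scenario}\label{cuts}

Fix $y$ and a scenario $A$, and set $y_i=0$ for $i\in\F_0$. A \emph{candidate} is a pair
$(z,x)$ of nonnegative vectors, where $z_i$ is a fractional second-stage opening and
$x_{ij}$ is a fractional assignment. We require only that $z_i=0$ for unavailable
facilities. The cost of the candidate is $f^A\cdot z+d\cdot x$. Following~\cite{ASS}, we
first assign what we can to the facilities that are substantially open.

Let $I=\{i:y_i>\theta\text{ or }z_i>\theta\}$. Compute a maximum flow $g$ from $\C$ to $I$,
in which client $j$ has supply $b_j$, facility $i$ has capacity $u_i$, and the arc from $j$
to $i$ has capacity $4x_{ij}$. Let $J\subseteq\C$ and $H\subseteq I$ be the clients and
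facilities that are reachable in the residual network from a client with unsent supply.
Since $g$ is maximum, we have the following.
\begin{itemize}[nosep]
\item Every client outside $J$ is fully assigned by $g$.
\item Every facility in $H$ is filled by $g$, using only clients in $J$.
\item $g_{ij}=4x_{ij}$ for all $j\in J$ and $i\in I\sm H$.
\end{itemize}
Let $g^H$ be the restriction of $g$ to $H$. The \emph{residual demand} of $j\in J$ is
\begin{equation}
\delta_j:=b_j-\sum_{i\in H}g_{ij}\ \ge\ 4\sum_{i\in I\sm H}x_{ij}. \label{delta}
\end{equation}

Regard $I,J,H,g$ as constants. Let $P$ be the polyhedron of all $(y',z',x')\ge0$ for which
there exist $a_{ij}\ge0$ ($i\notin I$, $j\in J$) and $t_{jj'}\ge0$ ($j,j'\in J$) such that
\begin{alignat}{2}
\sum_{i\notin I}a_{ij}+\sum_{j'\in J}t_{jj'}&=\delta_j &\qquad& \forall j\in J, \label{p1}\\
a_{ij}&\le\delta_j(y'_i+z'_i) && \forall i\notin I,\ j\in J, \label{p2}\\
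\sum_{j\in J}a_{ij}&\le u_i(y'_i+z'_i) && \forall i\notin I, \label{p3}\\
\sum_{j\in J}t_{jj'}&\le\sum_{i\in I\sm H}x'_{ij'} && \forall j'\in J, \label{p4}\\
d\cdot a+d\cdot t&\le d\cdot x'+d\cdot g^H. \label{p5}
\end{alignat}
Here $d\cdot t=\sum d(j,j')t_{jj'}$. Increasing coordinates of a point of $P$ keeps it in
$P$.

\begin{lemma}\label{valid}
Every integer solution $(y',z',x')$ for $A$ lies in $P$.
\end{lemma}

\begin{proof}
Send $x'_{ij}$ units from $j$ to $i$, for $j\in J$ and $i\in\F$. Send $g_{ij}$ units from
$i$ to $j$, for $i\in H$ and $j\in J$. The net outflow of $j\in J$ is $\delta_j$. The net
outflow of $i\in H$ is $u_i-\sum_{j\in J}x'_{ij}\ge0$. So in a decomposition of this flow
into paths and cycles, the paths that start at $j$ carry $\delta_j$ units and end at
facilities outside $H$.

Take such a path. If it ends at $i\notin I$, add its value to $a_{ij}$. If it ends with an
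arc from $j'$ to a facility of $I\sm H$, add its value to $t_{jj'}$. Then \eqref{p1} and
\eqref{p4} hold. A facility that receives flow is open and receives at most its capacity,
which gives \eqref{p2} and \eqref{p3}. The triangle inequality along each path gives
\eqref{p5}.
\end{proof}

If the candidate itself lies in $P$, then all the residual demand can be sent to facilities
outside $I$.

\begin{lemma}\label{forward}
Suppose that $(y,z,x)\in P$, with witnesses $a,t$. We can move the residual demand between
clients, at cost at most $4\,d\cdot t$, to obtain a demand vector $D$. We can then find an
assignment $\bar a$ of $D$ to $\F\sm I$ such that $d\cdot\bar a\le4\,d\cdot a$ and
\begin{equation}
\bar a_{ij}\le2(y_i+z_i)D_j,\qquad\quad \sum_j\bar a_{ij}\le4(y_i+z_i)u_i . \label{small}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{delta} and \eqref{p4}, we have $\sum_jt_{jj'}\le\delta_{j'}/4$. So clients with
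$\delta_j=0$ neither send nor receive anything, and we ignore them. Call $j$ \emph{direct}
if $\sum_ia_{ij}\ge\delta_j/2$. If $j$ is direct, set $\Pi_{jj'}=0$ for all $j'$. Otherwise
set
\[
\Pi_{jj'}=\frac{t_{jj'}}{\sum_{j''}t_{jj''}}\le\frac{2t_{jj'}}{\delta_j}.
\]
Then $\delta\Pi\le\delta/2$ coordinatewise. Hence $v=\delta+\delta\Pi+\delta\Pi^2+\cdots$
converges, and it satisfies $v\le2\delta$ and $v=\delta+v\Pi$. We can compute $v$ by solving
this linear system.

Each client $j$ that is not direct passes $v_j\Pi_{jj'}\le4t_{jj'}$ units to each $j'$. This
leaves it with no demand, and leaves each direct client $j$ with demand $D_j=v_j$. For
direct $j$, set $\bar a_{ij}=D_ja_{ij}/\sum_{i'}a_{i'j}$. Then
$\bar a_{ij}\le2D_ja_{ij}/\delta_j\le4a_{ij}$, and \eqref{small} follows from \eqref{p2} and
\eqref{p3}.
\end{proof}

\subsection{The second stage}\label{second}

\begin{lemma}\label{round}
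If $(y,z,x)\in P$, then we can find in polynomial time a recourse for $(F(y),A)$ of cost at
most $\rho_0(f^A\cdot z+d\cdot x)$.
\end{lemma}

\begin{proof}
Let $Z=f^A\cdot z$. Open every facility of $I\sm F$. Each of them has $z_i>\theta$, so this
costs at most $Z/\theta=600MZ$. Assign the clients outside $J$ by $g$, and assign the
clients in $J$ partially by $g^H$. This respects the capacities in $I$ and costs at most
$d\cdot g\le4\,d\cdot x$. It remains to serve the demand $D$ of Lemma~\ref{forward}. We use
only facilities outside $I$ for this.

\emph{Opening further facilities.}
For each class $l\ge1$, Lemma~\ref{insure} applied with the set $I$ gives $B_l$ and a map
$\pi_l$. Let $B=\bigcup_lB_l$. For $i\notin I$, let $w_i=z_i+y_i$ if $i\in B$, and
$w_i=z_i$ otherwise. Then $w_i\le2\theta$. A facility of $I\cap O_l$ has $y_i\le\theta$, so
it has $z_i>\theta$. Therefore
\[
\sum_{i\notin I}f^A_iw_i
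\le Z+\sum_l\sigma_{A,l}\sum_{i\in B_l}f_iy_i
\le Z+\theta\sum_lf^A(I\cap O_l)\le2Z .
\]
This is the only place where we use the assumption on the prices. (If class $l$ is
unavailable, then $I\cap O_l=\emptyset$, so $B_l=\emptyset$ and the class contributes
nothing.) Apply Lemma~\ref{replemma} to $S_*=\{i\notin I:w_i>0\}$, with costs $f^A$ and
$\vartheta=2\theta$. This gives $O_*$ and $\pi_*$. Open $O_*\sm F$, at cost at most
$(\frac1\gamma+\frac1{2\theta})\cdot2Z=616MZ$.

\emph{Splitting the flow.}
Split each $\bar a_{ij}$ into a $y$-part and a $z$-part, in the ratio $y_i:z_i$. Divide the
parts into $M=L+2$ kinds, as follows.
\begin{center}
\begin{tabular}{llll}
kind & parts & weights & map\\ \hline
$0$ & $y$-parts on facilities in $F\sm I$ & $y$ & identity\\
$l=1,\dots,L$ & $y$-parts on facilities in $S_l\sm(O_l\cup B_l)$ & $y$ & $\pi_l$\\
$*$ & all $z$-parts, and $y$-parts on facilities in $B$ & $w$ & $\pi_*$
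\end{tabular}
\end{center}
Fix a kind, let $\omega$ be its weight vector, and let $p_{ij}$ be the flow of this kind
from $j$ to $i$. By \eqref{small},
\begin{equation}
p_{ij}\le2\omega_iD_j,\qquad\quad\sum_jp_{ij}\le4\omega_iu_i . \label{kind}
\end{equation}

\emph{Routing one client.}
Suppose $D_j>0$, and let $C_j=\sum_id(i,j)\bar a_{ij}/D_j$. Choose a kind that carries at
least $D_j/M$ of the flow of $j$. Discard the flow that travels farther than $2MC_j$. By
Markov's inequality, at least $D_j/(2M)$ remains. Order the remaining flow by nondecreasing
capacity of its destination, and \emph{keep} the first $D_j/(4M)$ units.

Let $i$ be a destination of kept flow. The remaining flow that was not kept amounts to at
least $D_j/(4M)$. Its destinations have capacity at least $u_i$ and lie within $4MC_j$ of
$i$. By \eqref{kind}, their total weight is at least $1/(8M)=\gamma$. For kind $l$ these
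destinations lie in $S_l\sm O_l$, so $R_{S_l\sm O_l}(i)\le4MC_j$. For kind $*$ they lie in
$S_*$, so $R_{S_*}(i)\le4MC_j$. Thus the map of the chosen kind is defined at $i$. It sends
$i$ to an open facility outside $I$ at distance at most $24MC_j$ from $i$.

Multiply the kept flow by $4M$ and redirect it by this map. This assigns all of $D_j$, and
each unit travels at most $26MC_j$.

\emph{Capacities and cost.}
By \eqref{kind}, the multiplied flow of one kind that passes through $i$ is at most
$16M\omega_iu_i$. A facility $k\notin I$ receives flow of kind $0$, of kind $*$, and of at
most one kind $l$. By Lemmas~\ref{insure}(c) and~\ref{replemma}(c), its load is at most
\[
16M\,(\theta+12\theta+24\theta)\,u_k=592M\theta\,u_k\le u_k .
\]
The total opening cost is at most $1216MZ$. By the triangle inequality, Lemma~\ref{forward},
and \eqref{p5}, the total assignment cost is at most
\[
4\,d\cdot x+4\,d\cdot t+104M\,d\cdot a
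\ \le\ 4\,d\cdot x+104M\,(d\cdot x+4\,d\cdot x)\ \le\ \rho_0\,d\cdot x . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We have already bounded $f(F)$. Fix $A$. Let $\tau_0=1/(3\rho_0)$, and let $\eta$ be the
reciprocal of an integer of polynomial length with $\eta\sum_{i,j}d(i,j)\le\tau_0$. For
$\tau=\tau_0,2\tau_0,4\tau_0,\dots$, run the ellipsoid method over the candidates of cost at
most $\tau$, with the following oracle.

Given $(z,x)$, round $x$ up to a vector $\tilde x$ of multiples of $\eta$, and construct $P$
from $(y,z,\tilde x)$. We may take $g$ to consist of multiples of $\eta$, so the description
of $P$ has polynomial length whatever the query is. Test whether $(y,z,x)\in P$ by linear
programming. If so, accept. Then $(y,z,\tilde x)\in P$ as well, and Lemma~\ref{round} gives
a recourse of cost at most $\rho_0(\tau+\tau_0)$. If not, Farkas' lemma gives an inequality
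in $(y',z',x')$, of polynomial length, that is valid for $P$ and violated by $(y,z,x)$.
Return this inequality with $y'=y$ substituted.

Let $(z^\circ,x^\circ)$ be an optimal recourse for the empty first-stage set. By
Lemma~\ref{valid}, the point $(0,z^\circ,x^\circ)$ lies in every $P$, and hence so does
$(y,z^\circ,x^\circ)$. So a candidate is accepted at the latest when
$\tau\ge Q(\emptyset,A)$, which happens after polynomially many doublings.

Suppose a candidate is accepted at $\tau_0$. Then the recourse costs less than $1$. After we
re-optimize its assignment, its cost is an integer and is therefore zero. We take
$\phi_A=0$.

Otherwise, some run with threshold $\tau$ fails and the run with threshold $2\tau$ succeeds.
The recourse costs at most $3\rho_0\tau=\rho\tau$. The failed run produces polynomially many
inequalities in $(y',z',x')$, and by Lemma~\ref{valid} they hold for all integer solutions.
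Let $\mathrm{LP}(y')$ be the least cost of a candidate that satisfies them together with
$y'$. Then $\mathrm{LP}(\mathbf 1_S)\le Q(S,A)$ for all $S$, and
$\tau<\mathrm{LP}(y)<\infty$.

The vector $y'$ appears only in the right-hand side of this LP. Take a basic optimal dual
solution for $y'=y$, and let $\phi_A(y')$ be its objective value as a function of $y'$. Weak
duality gives (a). Strong duality gives $\phi_A(y)>\tau$, and hence (b). The dual
constraints do not involve $y$, so $\phi_A$ has polynomial length independent of $y$.
\end{proof}

\section{Distributionally robust problems with hard capacities}

We now use the functions $\phi_A$ as cuts. As in~\cite{LS}, the adversary is run on the
rounded solution, while the cut is made at the fractional point.

\begin{theorem}\label{reduction}
Given a $\beta$-adversary for $\D$, we can find in polynomial time a set $F$ with
$h(F)\le2\beta\rho\cdot\OPT$, where $\OPT$ is the optimal value of \eqref{dro}.
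\end{theorem}

\begin{proof}
For a threshold $T$, run the ellipsoid method over $y\in[0,1]^{\FI}$ with the following
oracle. Compute $F=F(y)$ and let $q$ be the adversary's answer for $F$. Compute $\phi_A$ for
every $A$ in the support of $q$, and put
\[
\Phi(y')=f\cdot y'+\E_{A\sim q}[\phi_A(y')].
\]
Since $q\in\D$, Theorem~\ref{local}(a) gives $\Phi(\mathbf 1_S)\le h(S)$ for all $S$. By
Theorem~\ref{local}(b),
\[
h(F)\le f(F)+\beta\,\E_{A\sim q}[Q(F,A)]\le\beta\rho\,\Phi(y).
\]
If $\Phi(y)\le T$, accept and output $F$. Otherwise return the inequality $\Phi(y')\le T$,
which has polynomial length. If $T\ge\OPT$, then an optimal first-stage set satisfies all
returned inequalities, so some point is accepted.

First try $T=0$. If this run fails, then the minimum over $[0,1]^{\FI}$ of the maximum of
its functions $\Phi$ is a positive rational of polynomial length, and it is at most $\OPT$.
Start from this value and double $T$ until a run succeeds. At that point $T\le2\OPT$.
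\end{proof}

\subsection{Sample average approximation for black-box distributions}

Let the scenario set be finite. Let $\ell(A,A')\in[0,\infty]$ be the cost of moving a unit
of probability from $A$ to $A'$, with $\ell(A,A)=0$. The \emph{Wasserstein ball} of radius
$r>0$ around $p$ consists of the distributions that can be obtained from $p$ at total cost
at most $r$. Write $h_p$ for the objective of \eqref{dro} over this ball. The stochastic
problem is the case where $\ell(A,A')=\infty$ for all $A\ne A'$.

Suppose that $\sigma_{A,l}\le\lambda$ for all $A$ and $l$, where $\lambda\ge1$. Opening
facilities in stage II instead of stage I shows that
\begin{equation}
Q(F,A)\le Q(\emptyset,A)\le Q(S,A)+\lambda f(S)\qquad\text{for all $F,S,A$.} \label{infl}
\end{equation}
Sample average approximation under this condition is analyzed in~\cite{CCP} for stochastic
problems and in~\cite{LS} for Wasserstein balls. We need only a constant-factor version, and
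give a short proof in Appendix~\ref{saaproof}.

\begin{lemma}\label{saa}
Fix $K\ge1$, and let $\hp$ be the empirical distribution of $\lceil8\lambda(m+3)\rceil$
independent samples from $p$. With probability at least $4/5$, every $K$-approximate
minimizer of $h_{\hp}$ is a $32K$-approximate minimizer of $h_p$.
\end{lemma}

\subsection{Applications}\label{appsec}

\begin{theorem}\label{apps}
With hard capacities, \eqref{dro} has an $O(L)$-approximation in each of the following
cases. In particular, the factor is $O(1)$ under uniform inflation.
\begin{enumerate}[(a),itemsep=0.3ex]
\item The scenarios are listed, and $\D$ is a polytope of distributions over which we can
optimize linear functions in polynomial time. This includes the stochastic and robust
problems.

\item $\D=\{p\}$, where $p$ is given by a sampling black box and the inflation is at most
$\lambda$.

\item The scenarios are all subsets of $\C$, with unit demands and common prices, and the
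inflation is at most $\lambda$. The set $\D$ is a Wasserstein ball around a black-box
distribution. The cost $\ell$ is the discrete metric, which gives the $\frac12L_1$ ball, or
$\ell^{\mathsf{asym}}_\infty(A,A')=\max_{j\in A'}d(j,A)$.

\item The scenarios are the integer demand vectors $0\le b\le\bar b$. The facilities of
$\FI$ are unavailable in stage II and those of $\F_0$ are free. The set $\D$ is a
Wasserstein ball with $\ell(b,b')=\|b-b'\|_1$ around an explicitly listed distribution.
\end{enumerate}
In (b) and (c), the algorithm uses $O(\lambda m)$ samples, runs in time polynomial in
$\lambda$ and the input size, and succeeds with probability at least $4/5$. In (a) and (d),
it is deterministic and runs in polynomial time.
\end{theorem}

\begin{proof}
By Theorem~\ref{reduction}, it suffices to give an $O(1)$-adversary. In (b) and (c),
Lemma~\ref{saa} lets us assume that the center is explicitly listed.

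For (a) and (b), estimate every $Q(F,A)$ within a factor $6$ using~\cite{BGG}, and maximize
the expected estimate over $\D$.

For (c), we use the collapsibility argument of~\cite{LS}. The cost $Q(F,A)$ is nondecreasing
in $A$. So there is a worst distribution that moves probability from $A$ only to $A$ or $\C$
in the discrete case, and only to sets $\{j:d(j,A)\le\mu\}$ in the other case. There are
polynomially many such sets. Estimate their recourse costs within a factor $6$, and solve
the resulting polynomial-size LP for the transportation plan.

For (d), the adversary is exact. Fix $F$, and let $T(b)$ be the least cost of assigning
demand $b$ to $F\cup\F_0$. Let the center put probability $p_s$ on $b^s$. The dual of the
adversary's LP is
\[
\min\ \ r\mu+\sum_sp_s\nu_s\qquad\text{s.t.}\qquad
\nu_s\ge T(b)-\mu\|b-b^s\|_1\quad\forall s,b,\qquad\mu\ge0 .
\]
To separate over it, we must maximize $T(b)-\mu\|b-b^s\|_1$. As $T$ is nondecreasing, we may
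assume that $b\ge b^s$. The objective is then convex, so we may assume that
$b_j\in\{b^s_j,\bar b_j\}$ for all $j$.

Now $T$ is supermodular (see~\cite{Topkis,LQZ}). Indeed,
\[
T(b)=\max\{b\cdot\alpha-u\cdot\xi:\ \alpha_j-\xi_i\le d(i,j),\ \xi\ge0\},
\]
and the feasible region is closed under coordinatewise maximum and minimum. Taking the
maximum and the minimum of optimal solutions for $b$ and $b'$ gives
$T(b\vee b')+T(b\wedge b')\ge T(b)+T(b')$. So separation is submodular function
minimization. The ellipsoid method then yields an optimal transportation plan with
polynomial support~\cite{GLS}.
\end{proof}

\subsection{Hardness for unrestricted prices}

Without capacities, a constant factor is possible for the stochastic problem even when the
second-stage prices depend arbitrarily on the scenario~\cite{SS}. With capacities this
fails, because a scenario can use up any representatives it likes at little cost.

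\begin{theorem}\label{hard}
If the prices $f^A_i\ge f_i$ are arbitrary, then the stochastic problem with $n+1$ listed
scenarios is NP-hard to approximate within $c\log n$, for some constant $c>0$. This holds
even if all distances are zero and all capacities are one.
\end{theorem}

\begin{proof}
Take a feasible set cover instance with $n$ elements and $m$ sets. Each set becomes a
facility with $f_i=u_i=1$. For each element $e$, create a scenario of probability $1/(nm)$.
In it, the sets that contain $e$ have price $nm$, the other sets have price $1$, and the
demand is one more than the number of other sets. With the remaining probability there is no
demand.

The scenario of $e$ has recourse cost at most $m$ if $F$ covers $e$, and between $nm$ and
$nm+m$ otherwise. So $h(F)$ lies between $|F|+v$ and $|F|+v+1$, where $v$ is the number of
elements that $F$ leaves uncovered. Hence an $\alpha$-approximation gives a
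$2\alpha$-approximation for set cover. Set cover is NP-hard to approximate within
$(1-\varepsilon)\ln n$ for every fixed $\varepsilon>0$~\cite{DS}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{saa}}\label{saaproof}

We use the Lagrangian reformulation of~\cite{LS}. For $\mu\ge0$, let
\[
\psi_{F,\mu}(A)=\max_{A':\,\ell(A,A')<\infty}\bigl(Q(F,A')-\mu\,\ell(A,A')\bigr).
\]
This function is nonnegative, and it is nonincreasing in $\mu$. By LP duality, every center
$p'$ satisfies
\[
h_{p'}(F)=f(F)+\min_{\mu\ge0}\bigl(r\mu+\E_{p'}[\psi_{F,\mu}]\bigr).
\]
Let $(F^*,\mu^*)$ attain the optimal value $O^*$ for the center $p$, and write
$\psi^*=\psi_{F^*,\mu^*}$. The quantity $f(F^*)+r\mu^*+\E_{\hp}[\psi^*]$ has mean $O^*$. So
with probability at least $9/10$ we have
\begin{equation}
h_{\hp}(F^*)\le10\,O^* . \label{ev1}
\end{equation}

Put $W=10KO^*$ and $\mu=W/r$, so that $\mu\ge\mu^*$. By \eqref{infl}, every $F$ satisfies
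$\psi_{F,\mu}\le\psi^*+\lambda O^*$. Hence the truncation
$\chi_F=\min\{\psi_{F,\mu},\lambda O^*\}$ satisfies $\psi_{F,\mu}\le\chi_F+\psi^*$.

If $\E_p[\chi_F]>O^*$, the Chernoff bound shows that $\E_{\hp}[\chi_F]<\frac12\E_p[\chi_F]$
has probability at most $e^{-(m+3)}$. Take a union bound over the $2^m$ sets $F$. With
probability at least $9/10$,
\begin{equation}
\E_p[\chi_F]\le2\,\E_{\hp}[\chi_F]+O^*\qquad\text{for all $F$.} \label{ev2}
\end{equation}

Assume \eqref{ev1} and \eqref{ev2}, and let $F$ be a $K$-approximate minimizer of $h_{\hp}$.
Then $h_{\hp}(F)\le W$. The optimal multiplier for $F$ and $\hp$ is therefore at most $\mu$,
which gives $f(F)+\E_{\hp}[\psi_{F,\mu}]\le W$. We conclude that
\[
h_p(F)\le f(F)+r\mu+\E_p[\chi_F]+\E_p[\psi^*]
\le f(F)+W+2\,\E_{\hp}[\psi_{F,\mu}]+2O^*
\le3W+2O^*\le32K\,O^*. \qquad\square
\]

\end{document}
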